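\documentclass[a4paper,10pt]{article}
\usepackage[a4paper,total={6in,9.5in}]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumitem,titlesec,hyperref}
\setlist{nosep}
\titlelabel{\thetitle.\quad}
\titleformat{\subsubsection}[runin]{\normalfont\bfseries}{\thesubsubsection.}{3pt}{}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{motto}{Motto}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{recollection}[theorem]{Recollection}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Grot}{\mathbb{G}_m^{\mathrm{rot}}}
\newcommand{\Gr}{\mathcal{G}r}
\newcommand{\Fl}{\mathcal{F}l}
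\newcommand{\tT}{\widetilde{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Waff}{W_{\mathrm{aff}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\ch}{ch}

\title{Integral equivariant $K$-theory ring of the affine Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the integral $K$-theory ring of the affine Grassmannian of a simple simply connected group, equivariantly for the maximal torus and loop rotation. We construct a model over $\Z$ of Bezrukavnikov's family of affine blowups, give a basis of its ring of functions, and identify these functions with the classes of bounded torus weights. After adjoining the level one line bundle, the Schubert completion of this ring is the whole $K$-theory ring. Over any nonzero coefficient ring, the line bundle can be omitted exactly in types $A$ and $C$. In particular, the description with complex coefficients stated by L\"owit requires this correction in all other types. The main theorem extends to all reductive groups and all partial affine flag varieties.
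\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Aims of this paper}

Let $G$ be a simple simply connected complex group of rank $r$, with maximal torus $T$, cocharacter lattice $X_\bullet$, Weyl group $W$ and affine Grassmannian $\Gr$. Put $\tT=T\times\Grot$ and let $R=R(T)[q^{\pm1}]$ be its representation ring. Our goal is to describe $K_{\tT}(\Gr)$, the degree zero equivariant topological $K$-theory ring with \emph{integer} coefficients.

Restriction to fixed points embeds this ring into $\prod_{\nu\in X_\bullet}R$. Let $e_1,\dots,e_r$ be the fundamental characters, $(\,,)$ the basic invariant form on $X_\bullet$, and $\iota\nu=(\nu,-)$. We use the classes
\begin{equation}\label{eq:classes}
(b_j)_\nu=\frac{e_j(t)-e_j(q^\nu t)}{1-q},\qquad\qquad \cL_\nu=t^{\iota\nu}q^{(\nu,\nu)/2}.
\end{equation}
The $b_j$ are the tautological classes of \cite{Low26}, and $\cL$ is a generator of the Picard group.

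Following a conjecture of Bezrukavnikov, L\"owit \cite{Low26} studies a scheme $\cN$ obtained from $\tT\times T\sslash W$ by an affine blowup over every root of unity. Its ring of functions is generated over $R\otimes\CC$ by the Adams operations $\psi^\ell(b_j)$, $\ell\geq1$. The main result \cite[Theorem 1.5]{Low26} states that the Schubert completion of $\cO(\cN)$ maps isomorphically to $K_{\tT}(\Gr;\CC)$. Integer coefficients are left for future work, and the $K$-theoretic meaning of $\cO(\cN)$ is posed as a question \cite[Remarks 1.10 and 1.13]{Low26}. We settle both problems. It turns out that the complex statement also has to be modified.

\subsubsection{The integral deformation.}
Let $\cA\subseteq K_{\tT}(\Gr)$ be the $\lambda$-subring generated by $R$ and $b_1,\dots,b_r$, and put $\cN_\Z=\Spec\cA$. Call a class $f$ \emph{bounded} if only finitely many characters of $T$ occur in all of its restrictions $f_\nu$ taken together.

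\begin{motto}
The uncompleted deformation is the bounded part of $K$-theory.
\end{motto}

\begin{theorem}\label{thm:A}
The ring $\cA$ has the following properties.
\begin{enumerate}
\item[(i)] It is a free $R$-module with basis $B_\mu=\prod_j\lambda^{\mu_j}(b_j)$, where $\mu=\sum_j\mu_j\omega_j$ runs over the dominant weights.
\item[(ii)] It consists of the tuples $(\phi(q^\nu t))_\nu$, for those $\phi\in\Frac(R)\otimes R(G)$ such that all $\phi(q^\nu t)$ lie in $R$.
\item[(iii)] It is the ring of all bounded classes in $K_{\tT}(\Gr)$.
\item[(iv)] Its complexification is $\cO(\cN)$.
\end{enumerate}
\end{theorem}
\begin{proof}
\S\ref{sec:deformation}; Propositions \ref{prop:basis} and \ref{prop:bounded}.
\end{proof}

\subsubsection{The $K$-theory ring.}
Let $y$ be the coordinate on $\Gm$. Each $\nu\in X_\bullet$ gives a section $\Upsilon_\nu$ of $\cN_\Z\times\Gm\to\Spec R$, by $f\mapsto f_\nu$ for $f\in\cA$ and $y\mapsto\cL_\nu$. The \emph{Schubert completion} $\widehat\cO(\cN_\Z\times\Gm)$ is the inverse limit of the rings of functions on the finite reduced unions of these sections. The following is our main result.

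\begin{theorem}\label{thm:B}
For every affine Schubert variety $X\subseteq\Gr$, the map $\cA[y^{\pm1}]\to K_{\tT}(X)$, $y\mapsto\cL$, is surjective. It identifies $\Spec K_{\tT}(X)$ with the reduced union of the $\Upsilon_\nu$ over the fixed points $\nu$ of $X$. Consequently
\[
\widehat\cO(\cN_\Z\times\Gm)\xrightarrow{\ \cong\ }K_{\tT}(\Gr),
\]
and $b_1,\dots,b_r,\cL^{\pm1}$ generate $K_{\tT}(\Gr)$ as a complete topological $\lambda$-algebra over $R$.
\end{theorem}
\begin{proof}
\S\ref{sec:iso}; Theorem \ref{thm:dense}.
\end{proof}

\subsubsection{Necessity of the line bundle.}
Let $d_G$ be the least common multiple of the comarks of $G$:
\[
\begin{array}{c|ccccc}
G&A_n,\ C_n&B_n\ (n\geq3),\ D_n\ (n\geq4),\ G_2&F_4,\ E_6&E_7&E_8\\ \hline
d_G&1&2&6&12&60
\end{array}
\]

\begin{theorem}\label{thm:C}
Let $\mathsf k$ be any nonzero commutative ring.
\begin{enumerate}
\item[(i)] The class $\cL^n$ lies in the closure of the image of $\cA\otimes\mathsf k$ in $K_{\tT}(\Gr;\mathsf k)$ if and only if $d_G\mid n$.
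\item[(ii)] This image is dense if and only if $G$ has type $A$ or $C$. In these types $\widehat\cO(\cN_\Z)\cong K_{\tT}(\Gr)$.
\item[(iii)] In every type, and for every affine Schubert variety $X$, the $R$-module $K_{\tT}(X)$ is the double dual of the image of $\cA$ in it.
\end{enumerate}
\end{theorem}
\begin{proof}
\S\ref{sec:sharp}.
\end{proof}

Taking $\mathsf k=\CC$, the comparison map of \cite[Theorem 1.5]{Low26} is an isomorphism in types $A$ and $C$, and is not surjective in any other type. By Theorem \ref{thm:A}(ii), allowing further denominators from $R$ cannot repair this. The failure can be checked directly.

\begin{example}\label{ex:G2}
Let $G$ have type $G_2$. Then $X_\bullet$ is isometric to the root lattice $A_2$, so we can choose $\eta,\eta'\in X_\bullet$ with $(\eta,\eta')=1$. Put $x=\eta(-1)\in T$. The value of $\psi^\ell(b_j)_\nu$ at $(x,1)\in\tT$ is the derivative of $e_j$ at $x^\ell$ in the direction $\nu$. It vanishes, because $-1\in W$ fixes $x^\ell$. Hence $f_\nu(x,1)$ is independent of $\nu$ for every $f\in\cO(\cN)$, and so for every $f$ in the Schubert completion. However, $\cL_0(x,1)=1$ and $\cL_{\eta'}(x,1)=-1$.
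\end{example}

\begin{remark}
The proof in \cite{Low26} uses the assertion, in \S4.3 there, that stabilizers of points of $\tT$ in the affine Weyl group are generated by reflections. This fails in general: for $x$ regular, the stabilizer of $(x,1)$ is the translation lattice. At a point $(x,1)$, the components of the fixed locus are indexed by the fundamental group of the centralizer of $x$. The blowup detects this group modulo torsion, and $\cL$ detects the torsion; see Lemma \ref{lem:separate}.
\end{remark}

\begin{remark}
Theorem \ref{thm:general} extends Theorem \ref{thm:B} to any connected reductive group, with arbitrary parahoric subgroups on both sides. By Proposition \ref{prop:KH}, Theorems \ref{thm:A}--\ref{thm:C} also hold for homotopy invariant algebraic $K$-theory. This comparison is proved for $GL_n$ in \cite{Low25} and expected in general in \cite[Remark 1.12]{Low26}.
\end{remark}

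\subsection{Related work}
The model for these descriptions is the computation of equivariant cohomology in \cite{BF08}. The description of $K_{\tT}(\Gr)$ by congruences is due to \cite{KK90,HHH05}. From \cite{Low26} we take the classes $b_j$, the idea of applying Adams operations to them (credited there to Mellit), the strategy of working fiber by fiber, and the slanting automorphism in Lemma \ref{lem:local}. Our proofs do not depend on its theorems. That paper also announces an integral description in joint work with Hausel, which we have not seen.

Theorem \ref{thm:A}(i),(ii) is a Weyl-invariant analogue of results in one variable by Pridham \cite[Lemma 1.5]{Pri19} and Harman--Hopkins \cite{HH17}. Spectra of the homology and $K$-homology of $\Gr$ are studied as group schemes in \cite{BFM05,YZ11,Dev23}; for earlier integral $K$-theory computations see \cite{Cla74,HJS10}. The use of the operation $\theta$ on the $K$-theory of an $H$-space is in the spirit of \cite{Bou96}. Proposition \ref{prop:unipotent} was suggested by the disconnectedness of regular unipotent centralizers in bad characteristic \cite{Spr66}.

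\subsection{Plan of the paper}
In \S\ref{sec:prelim} we fix notation and describe the fibers of $K$-theory in positive characteristic. In \S\ref{sec:deformation} we prove Theorem \ref{thm:A}. In \S\ref{sec:q1} we prove Theorem \ref{thm:B} at $q=1$. There the spectrum of $K$-homology is a group scheme with smooth fibers, the $b_j$ form a basis of their Lie algebras, and $\cL$ generates their component groups. In \S\ref{sec:main} we reach all roots of unity by Adams operations, prove Theorems \ref{thm:B} and \ref{thm:C}, and treat the variants. Appendix \ref{app:KH} concerns algebraic $K$-theory.

\section{Loop groups and equivariant \texorpdfstring{$K$}{K}-theory}\label{sec:prelim}

\subsection{Groups}

\subsubsection{Root data.}
Until \S\ref{sec:variants}, $G$ is simple and simply connected. Let $X^\bullet$ be the weight lattice, $\alpha_1,\dots,\alpha_r$ the simple roots, $\omega_j$ the fundamental weights, and $\alpha_0$ the lowest root. The marks and comarks are defined by $\sum_{i=0}^ra_i\alpha_i=0$, $\sum_{i=0}^ra_i^\vee\alpha_i^\vee=0$ and $a_0=a_0^\vee=1$. The form $(\,,)$ is normalized by $(\alpha_0^\vee,\alpha_0^\vee)=2$. It is even, and $\iota\alpha^\vee=\frac12(\alpha^\vee,\alpha^\vee)\alpha$. In simply laced types all roots count as long.

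We write $t^\mu=\mu(t)$, $q^\nu=\nu(q)$ and $\partial_\nu t^\mu=\langle\mu,\nu\rangle t^\mu$. The Jacobian of the fundamental characters is anti-invariant with highest term $t^\rho$, so
\begin{equation}\label{eq:jac}
\det(\partial_{\alpha_i^\vee}e_j)_{1\leq i,j\leq r}=t^\rho\prod_{\alpha>0}(1-t^{-\alpha}).
\end{equation}
The Dynkin index $d_V$ of a representation $V$ is defined by $\sum_\mu\langle\mu,\nu\rangle\langle\mu,\eta\rangle=d_V(\nu,\eta)$, where $\mu$ runs over the weights of $V$ with multiplicity. A nontrivial representation of smallest dimension has $d_V=d_G$; see \cite[\S2]{LS97}.

\subsubsection{Affine Weyl group.}
An element $w=(\nu,v)$ of $\Waff=X_\bullet\rtimes W$ acts on $R$ by
\[
(wg)(t,q)=g\bigl(v^{-1}(q^\nu t),q\bigr).
\]
A real affine root $\beta=\alpha+m\hbar$ gives the character $e^\beta=t^\alpha q^m$ and the reflection $\sigma_\beta=(m\alpha^\vee,\sigma_\alpha)$. We have $\sigma_\beta t^\mu=t^\mu e^{-\langle\mu,\alpha^\vee\rangle\beta}$. If two characters $\chi,\chi'$ are linearly independent in the character lattice, then $1-\chi$ and $1-\chi'$ are coprime in the factorial ring $R$.

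\subsubsection{Compact models.}
Let $T_c\leq G_c$ be compact forms of $T\leq G$. For a compact connected Lie group $M$, let $LM$ be the group of polynomial loops and $\Omega M$ the subgroup of based loops. The latter is homotopy equivalent to the space of continuous based loops. For $\Gr$ and the affine flag variety $\Fl$ there are homeomorphisms \cite[Chapter 8]{PS86}, \cite{Mit88}
\begin{equation}\label{eq:compact}
\Gr=LG_c/G_c=\Omega G_c,\qquad \Fl=LG_c/T_c=\Omega G_c\times G_c/T_c.
\end{equation}
An element $(t,q)\in T_c\times S^1$ acts on cosets by $\gamma(z)\mapsto t\gamma(qz)$. The product decomposition is $T_c$-equivariant, with $T_c$ acting on $\Omega G_c$ by conjugation. The $\tT$-fixed points are the cosets of $z^\nu$ and of $z^\nu\dot v$ respectively. We identify them with $X_\bullet$ and $\Waff$.

\subsection{Equivariant \texorpdfstring{$K$}{K}-theory}

\subsubsection{GKM description.}
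A \emph{Schubert union} is a closed finite union $X$ of Iwahori orbits in $\Gr$ or $\Fl$. Each orbit is a representation of $\tT$ whose weights are real affine roots.

\begin{recollection}[\cite{KK90}, {\cite[\S5]{HHH05}}]\label{rec:gkm}
The $R$-module $K_{\tT}(X)$ is free, with one generator for each cell. Restriction to fixed points identifies it with the ring of tuples $(f_w)$ in $R$ such that
\begin{equation}\label{eq:gkm}
f_w\equiv f_{\sigma_\beta w}\pmod{1-e^\beta}\qquad\text{whenever } w,\sigma_\beta w\in X.
\end{equation}
Restriction to a smaller Schubert union is surjective, the K\"unneth formula holds, and $K_T(X)=K_{\tT}(X)/(q-1)$. Moreover $K_{\tT}(\Gr;\mathsf k)=\lim_XK_{\tT}(X)\otimes\mathsf k$, and likewise for $\Fl$.
\end{recollection}

Thus a subring is dense exactly when it surjects onto every $K_{\tT}(X)$. The $\lambda$-operations are computed componentwise, and we put $\lambda_u(f)=\sum_n\lambda^n(f)u^n$.

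\subsubsection{The generators.}
We regard $K_{\tT}(\Gr)$ as a subring of $K_{\tT}(\Fl)$. For $g\in R$, let $g(s)\in K_{\tT}(\Fl)$ be the tuple $(wg)_w$. In particular $s^\mu$ is the class of a homogeneous line bundle. For a representation $V$ of $G$ with character $\chi_V$, put
\[
b_V=\frac{\chi_V(t)-\chi_V(s)}{1-q}.
\]
This tuple has entries in $R$ which depend only on $\nu$. It satisfies \eqref{eq:gkm} because $1-q$ is coprime to $1-e^\beta$. The fundamental representations give the classes $b_j$. At $q=1$ we have $(b_V)_\nu=\partial_\nu\chi_V$.

If $\sigma_\beta\nu=\nu+n\alpha^\vee$, then $\cL_{\sigma_\beta\nu}/\cL_\nu=e^{n(\alpha^\vee,\alpha^\vee)\beta/2}$, so $\cL$ satisfies \eqref{eq:gkm} too. It is the class of an equivariant line bundle, and this formula shows that its degree on the Schubert curve of $\Gr$ is $\pm1$. We define $\lambda$-subrings
\[
\cB=\cA[\cL^{\pm1}]\subseteq K_{\tT}(\Gr),\qquad \cB_{\Fl}=\cB[s^\mu\mid\mu\in X^\bullet]\subseteq K_{\tT}(\Fl).
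\]

\begin{lemma}\label{lem:det}
On each Schubert union $X\subseteq\Gr$, the class $\cL^{d_V}$ is an $R$-linear combination of the $\lambda^n(b_V)$.
\end{lemma}
\begin{proof}
Choose $m\geq|\langle\mu,\nu\rangle|$ for all weights $\mu$ of $V$ and all $\nu\in X$. Put $c=(q^{-1}+\dots+q^{-m})\chi_V(t)$ and $N=m\dim V$. The weights of $V$ sum to zero, so
\[
(b_V+c)_\nu=\sum_\mu\ \sum_{-m\leq i<\langle\mu,\nu\rangle}q^it^\mu
\]
is a sum of $N$ characters. Their product is
\[
\lambda^N(c)\prod_\mu t^{\langle\mu,\nu\rangle\mu}q^{\binom{\langle\mu,\nu\rangle}{2}}=\lambda^N(c)\,\cL_\nu^{d_V}.
\]
Hence $\lambda^N(b_V+c)=\lambda^N(c)\cL^{d_V}$ on $X$, and $\lambda^N(c)$ is a unit of $R$.
\end{proof}

\subsubsection{Fibers at closed points.}\label{sec:fibers}
Fix a prime $p$ and put $k=\overline{\mathbb F}_p$. Identify $k^\times$ with the group of complex roots of unity of order prime to $p$. An element $\xi\in\tT$ of finite order prime to $p$ then defines a homomorphism $R\to k$. As $p$ and $\xi$ vary, the kernels exhaust the maximal ideals of $R$.

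For a compact space $Y$ paved by complex affine spaces, put $K(Y;k)=K(Y)\otimes k$. Its dual is the $K$-homology $K_0(Y;k)$, which extends to increasing unions by taking colimits. For a Schubert union $X$, consider the natural ring homomorphism
\[
\ch_\xi\colon K_{\tT}(X)\to K_{\langle\xi\rangle}(X^\xi)=K(X^\xi)\otimes R(\langle\xi\rangle)\to K(X^\xi;k),
\]
where the last map evaluates characters at $\xi$.

\begin{lemma}\label{lem:fiber}
The map $\ch_\xi$ induces an isomorphism $K_{\tT}(X)\otimes_Rk\cong K(X^\xi;k)$. For $\ell$ prime to $p$, the $k$-linear extension of $\psi^\ell$ is bijective on $K(Y;k)$, and
\begin{equation}\label{eq:adams}
\ch_\xi(\psi^\ell f)=\psi^\ell\bigl(\ch_{\xi^\ell}(f)|_{X^\xi}\bigr).
\end{equation}
\end{lemma}
\begin{proof}
Filter by cells. A cell $E$ of $X$ gives the cell $E^\xi$ of $X^\xi$. The Thom class of $E$ maps to that of $E^\xi$, multiplied by a product of factors $1-\chi(\xi)$ with $\chi(\xi)\neq1$. This proves the first claim. On a cell of dimension $n$, the operation $\psi^\ell$ acts by $\ell^n$, which proves the second. Formula \eqref{eq:adams} follows by decomposing $f|_{X^\xi}$ into eigenbundles of $\xi$.
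\end{proof}

\section{The integral deformation}\label{sec:deformation}

\subsection{A basis}
Let $F=\Frac(R)$ and $F[T]^W=F[e_1(s),\dots,e_r(s)]$. Map this ring to $\prod_\nu F$ by $\phi\mapsto(\phi(q^\nu t))_\nu$. The map is injective, since the characters $\nu\mapsto q^{\langle\mu,\nu\rangle}$ of $X_\bullet$ are distinct and hence linearly independent. The image is a $\Q$-algebra stable under Adams operations, so it is a $\lambda$-subring. Therefore
\[
\cA\subseteq\Int:=F[T]^W\cap\prod_\nu R.
\]

\begin{proposition}\label{prop:basis}
The $B_\mu$ form an $R$-basis of $\Int$. Hence $\cA=\Int$. This ring contains $b_V$ and $\chi_V(s)$ for every $V$, and $\cA\otimes\CC=\cO(\cN)$.
\end{proposition}
\begin{proof}
Choose a total order on $X^\bullet$ which is compatible with addition and refines the order by $\langle\mu,\rho^\vee\rangle$. Only finitely many dominant weights precede a given one. Every nonzero element of $F[T]^W$ has a leading term $cs^\mu$ with $\mu$ dominant.

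The leading term of $\psi^i(b_j)$ is $-s^{i\omega_j}/(1-q^i)$. By Newton's formulas, that of $\lambda^n(b_j)$ is
\[
\lambda^n\Bigl(\frac{-1}{1-q}\Bigr)s^{n\omega_j}=\frac{(-1)^ns^{n\omega_j}}{(q;q)_n},\qquad (q;q)_n=(1-q)\cdots(1-q^n).
\]
So $B_\mu$ has leading term $\pm s^\mu/\prod_j(q;q)_{\mu_j}$, and the $B_\mu$ form an $F$-basis of $F[T]^W$.

Let $\pi\in R$ be a prime element and $\kappa$ the residue field of $R_{(\pi)}$. It suffices to show, for each $\pi$, that the $B_\mu$ form an $R_{(\pi)}$-basis of $\Int_\pi=F[T]^W\cap\prod_\nu R_{(\pi)}$. We will find $C_\mu\in\Int_\pi$ such that
\begin{enumerate}
\item[(a)] $C_\mu$ and $B_\mu$ have the same leading term, up to a unit of $R_{(\pi)}$;
\item[(b)] the reductions of the $C_\mu$ are linearly independent functions $X_\bullet\to\kappa$.
\end{enumerate}
By (a), the $C_\mu$ form an $F$-basis. If the coefficients of some element of $\Int_\pi$ in this basis had a pole at $\pi$, clearing it would contradict (b). So the $C_\mu$ form a basis of $\Int_\pi$. By (a), the $B_\mu$ are obtained from them by a triangular matrix over $R_{(\pi)}$ with unit diagonal, and so form a basis as well.

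Suppose first that $q$ is not a root of unity in $\kappa$. Take $C_\mu=\prod_je_j(s)^{\mu_j}$. Then (a) is clear, and (b) follows from linear independence of characters.

Otherwise $\pi$ is the $\ell$-th cyclotomic polynomial in $q$ for some $\ell$. Then $\kappa=\Q(\zeta)(T)$, with $\zeta$ of order $\ell$. Write $\mu_j=m_j+\ell n_j$ with $0\leq m_j<\ell$, and take
\[
C_\mu=\prod_je_j(s)^{m_j}\cdot\prod_j\psi^\ell(b_j)^{n_j}.
\]
Property (a) holds because $(q;q)_{\mu_j}$ has valuation $n_j$.

The first product reduces to a function on $X_\bullet/\ell X_\bullet$. We claim that these $\ell^r$ functions form a basis of all functions on this set. The points $\zeta^\nu t\in T(\kappa)$, for $\nu\in X_\bullet/\ell X_\bullet$, lie in distinct $W$-orbits because $t$ is generic. So $\kappa[T]^W$ surjects onto the functions on $X_\bullet/\ell X_\bullet$. The kernel contains $e_j(s^\ell)-e_j(t^\ell)$, whose leading term is $s^{\ell\omega_j}$. Hence our $\ell^r$ functions span, proving the claim.

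The class $\psi^\ell(b_j)$ reduces to the linear form $\nu\mapsto(\partial_\nu e_j)(t^\ell)$. These $r$ forms are linearly independent by \eqref{eq:jac}. Since $\kappa$ has characteristic zero, the monomials in them are linearly independent on each coset of $\ell X_\bullet$. Together with the claim, this proves (b).

Finally, Newton's formulas show that $\cA\otimes\CC$ is generated over $R\otimes\CC$ by the $\psi^\ell(b_j)$. So it equals $\cO(\cN)$.
\end{proof}

\subsection{Bounded classes}

\begin{proposition}\label{prop:bounded}
A class $f\in K_{\tT}(\Gr)$ lies in $\cA$ if and only if it is bounded.
\end{proposition}
\begin{proof}
Elements of $\cA$ are Laurent polynomials in $t$ and $s$ over $\Q(q)$, so they are bounded.

Conversely, let $f$ be bounded. Fix a simple root $\alpha$, a cocharacter $\nu$, and a coset of $\Z\alpha$ in $X^\bullet$. The part of $f_{\nu+n\alpha^\vee}$ supported on this coset has the form $t^{\mu_0}g_n(t^\alpha)$. Here $g_n$ is a polynomial over $\Q(q)$ of degree at most $D$, the weight $\mu_0$ is independent of $n$, and $D$ depends only on $f$. Put $a=\langle\alpha,\nu\rangle$. The reflection in $\alpha+(a+n+i)\hbar$ exchanges $\nu+i\alpha^\vee$ and $\nu+n\alpha^\vee$. By \eqref{eq:gkm}, the polynomials $g_n$ and $g_i$ agree at $q^{-a-n-i}$. Lagrange interpolation gives
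\[
g_n(u)=\sum_{i=0}^Dg_i(q^{-a-n-i})\prod_{\substack{0\leq j\leq D\\ j\neq i}}\frac{1-uq^{a+n+j}}{1-q^{j-i}}.
\]
So along every line in the direction of a simple coroot, the coefficient of any $t^\mu$ in $f$ lies in the $\Q(q)$-span of the functions $n\mapsto q^{cn}$ with $|c|\leq D$. A function on $\Z^r$ which lies in a fixed finite-dimensional space in each variable separately lies in the tensor power of that space. Therefore $f_\nu=\phi(t,q^\nu t)$ for some $\phi\in\Q(q)[T\times T]$.

It remains to show that $\phi$ is $W$-invariant in the second variable. Work over an algebraic closure of $\Q(q)$. If $t^\alpha=q^{-m}$ and $\beta=\alpha+m\hbar$, then $q^{\sigma_\beta\nu}t=\sigma_\alpha(q^\nu t)$. So \eqref{eq:gkm} gives $\phi(t,s)=\phi(t,\sigma_\alpha s)$ at $s=q^\nu t$. As $m$, $t$ and $\nu$ vary, these points are Zariski dense in $T\times T$. Thus $f\in\Int=\cA$.
\end{proof}

\section{\texorpdfstring{$K$}{K}-homology as a group scheme}\label{sec:q1}

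In this section we set $q=1$ and write $S=R(T)$. The prime $p$ and the field $k$ are as in \S\ref{sec:fibers}.

\subsection{The Hopf algebra}
Let $C=\varinjlim_X\Hom_S(K_T(X),S)$, where $X$ runs over the Schubert unions in $\Gr$. The group structure on $\Omega G_c$ is $T_c$-equivariant. It makes $C$ a Hopf algebra over $S$, with coproduct dual to the product in $K$-theory. The Euler classes of the cells remain nonzero at $q=1$, so localization gives inclusions of algebras
\[
S[X_\bullet]\subseteq C\subseteq\Frac(S)[X_\bullet].
\]
Thus $\cJ=\Spec C$ is a commutative group scheme. Its points in an $S$-algebra $S'$ are the group-like elements of $\lim_XK_T(X)\otimes_SS'$, under multiplication. The value of a function $y\in C$ at a point $g$ is the pairing $\langle y,g\rangle$.

Since $\cL_\nu=t^{\iota\nu}$ is multiplicative in $\nu$, the class $\cL$ is group-like. Since $(b_V)_\nu=\partial_\nu\chi_V$ is additive in $\nu$, the class $b_V$ is primitive, and hence $\lambda_u(b_V)$ is group-like. We obtain points
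\[
\cL\in\cJ(S),\qquad\lambda_u(b_V)\in\cJ(S[[u]]).
\]
For $x\in T$ of order prime to $p$, let $\cJ_x$ be the corresponding fiber over $k$. By Lemma \ref{lem:fiber},
\begin{equation}\label{eq:Jx}
\cO(\cJ_x)=K_0(\Omega M;k),\qquad M=Z_{G_c}(x).
\end{equation}

\subsection{The fiber at the identity}
Write $U_G=\cJ_1=\Spec K_0(\Omega G_c;k)$. Its homomorphisms to $\Ga$ are the primitive elements of $K_0(\Omega G_c;k)$. Equivalently, they are the continuous derivations $K(\Gr)\to k$ at the base point. On the torsion-free ring $K(\Gr)$ we have the operation $\theta(f)=(\psi^pf-f^p)/p$.

\begin{lemma}\label{lem:theta}
If $y$ is primitive and $f\in K(\Gr)$ has rank zero, then $\langle y^p,\theta f\rangle=\langle y,f\rangle^p$.
\end{lemma}
\begin{proof}
Choose a Schubert union $X$ such that $y$ factors through $K(X)$, and let $m\colon X^p\to\Gr$ be the multiplication. Applying the derivation $y$ in each factor gives a ring homomorphism
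\[
\varphi\colon K(X^p)=K(X)^{\otimes p}\to k[\epsilon_1,\dots,\epsilon_p]/(\epsilon_1^2,\dots,\epsilon_p^2).
\]
Then $\langle y^p,\theta f\rangle$ is the coefficient of $\epsilon_1\cdots\epsilon_p$ in $\varphi(\theta(m^*f))$.

Let $I\subseteq K(X^p)$ be the ideal of classes of rank zero. The map $\varphi$ kills $I^{p+1}$, and it kills $a^p$ for every $a\in I$. The class $m^*f$ is the sum of the pullbacks $f_1,\dots,f_p$ of $f$ along the projections and of finitely many products $ab$ with $a,b\in I$. We have
\[
\theta(ab)=a^p\theta b+b^p\theta a+p\,\theta a\,\theta b,\qquad
\theta\Bigl(\sum_ic_i\Bigr)=\sum_i\theta c_i+\frac{\sum_ic_i^p-(\sum_ic_i)^p}{p}.
\]
The first identity shows that $\varphi(\theta(ab))=0$. The element $\varphi(\theta f_i)$ involves only $\epsilon_i$. The last term of the second identity is an integral homogeneous polynomial of degree $p$. Those of its monomials which involve a product $ab$ lie in $I^{p+1}$. So the only contribution comes from $-(p-1)!\,f_1\cdots f_p$, and Wilson's theorem finishes the proof.
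\end{proof}

\begin{proposition}\label{prop:unipotent}
The group $U_G$ is smooth and unipotent of dimension $r$. Its component group is a $p$-group generated by $\cL$, of order dividing $d_G$.
\end{proposition}
\begin{proof}
The skeletal filtration on $K_0(\Omega G_c;k)$ has associated graded algebra $H_*(\Omega G_c;k)$. By \cite{Bot58}, this algebra is finitely generated and has the Poincar\'e series of a polynomial ring in $r$ variables. Hence $U_G$ is of finite type and of dimension $r$. It is unipotent because the rings $K(X;k)$ are local. In particular $\pi_0(U_G)$ is a $p$-group.

If $U_G$ were not reduced, the nontrivial infinitesimal unipotent group $U_G/(U_G)_{\mathrm{red}}$ would have a nonzero homomorphism to $\Ga$. This would be a nonzero nilpotent primitive element. But $y\mapsto y^p$ is injective on primitive elements by Lemma \ref{lem:theta}. So $U_G$ is smooth.

Suppose that $\cL$ does not generate $\pi_0(U_G)$. Then some nonzero homomorphism $U_G\to\Z/p\subseteq\Ga$ kills $\cL$. This is a primitive element $y\neq0$ with $y^p=y$ and $\langle y,\cL\rangle=0$. Let $F^n\subseteq K(\Gr)$ be the kernel of restriction to the cells of complex dimension less than $n$. Then $y$ kills $F^n$ for large $n$. For $f\in F^n$ with $n\geq1$ we have $\theta f\equiv p^{n-1}f$ modulo $F^{n+1}$. So if $n\geq2$ and $y$ kills $F^{n+1}$, then
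\[
\langle y,f\rangle^p=\langle y,\theta f\rangle=p^{n-1}\langle y,f\rangle=0.
\]
By descending induction, $y$ kills $F^2$. Since $1$ and $\cL$ span $K(\Gr)/F^2=K(\mathbb P^1)$, we get $y=0$, a contradiction.

Finally, let $y$ be the idempotent which is $0$ on $U_G^\circ$ and $1$ elsewhere. The $k[[u]]$-point $\lambda_u(b_V)$ passes through the identity, so it lies in $U_G^\circ$. Thus $y$ kills every $\lambda^n(b_V)$. By Lemma \ref{lem:det} it kills $\cL^{d_V}$, so $\cL^{d_V}\in U_G^\circ$. Now take $V$ with $d_V=d_G$.
\end{proof}

\subsection{Centralizers}\label{sec:centralizers}
Let $x\in T_c$ and $M=Z_{G_c}(x)$. We recall the standard description of $M$; see \cite{Ste68}. The group $M$ is connected, and its Weyl group $W_M$ is the stabilizer of $x$ in $W$. We have $\pi_1(M)=X_\bullet/Q_M$, where $Q_M$ is the coroot lattice of $M$. After conjugating by $W$, we may write $x=\exp(2\pi\sqrt{-1}\,h)$ with $h$ in the closed fundamental alcove. Put $h_0=1+\alpha_0(h)$ and $h_i=\alpha_i(h)$ for $i\geq1$, so that $\sum_ia_ih_i=1$. Then the $\alpha_i$ with $i\in\Delta=\{i\mid h_i=0\}$ form a system of simple roots of $M$.

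Suppose that $\nu\in X_\bullet$ equals $\sum_{i\in\Delta}c_i\alpha_i^\vee$ with $c_i\in\Q$, and put $c_0=0$ if $0\notin\Delta$. Then $(\nu,h)=-c_0$, so
\begin{equation}\label{eq:c0}
x^{\iota\nu}=\exp(-2\pi\sqrt{-1}\,c_0).
\end{equation}
In particular $\nu\mapsto x^{\iota\nu}$ is a character of $\pi_1(M)$. Let $H_1,\dots,H_m$ be the simple simply connected groups attached to the connected components of $\Delta$.

\begin{lemma}\label{lem:roots}
\begin{enumerate}
\item[(i)] The character $\nu\mapsto x^{\iota\nu}$ is injective on the torsion subgroup of $\pi_1(M)$.
\item[(ii)] If $x$ has finite order prime to $p$, then $p\mid d_{H_i}$ for at most one $i$. This factor $H_i$ contains a long root of $G$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) A torsion class is represented by some $\nu$ as in \eqref{eq:c0}. If $x^{\iota\nu}=1$, then $c_0\in\Z$, so $\nu-c_0\alpha_0^\vee\in X_\bullet$. The simple coroots form a basis of $X_\bullet$, so all $c_i$ are integers and $\nu\in Q_M$.

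(ii) A connected subdiagram of the extended Dynkin diagram which consists of short roots has type $A$. This gives the second assertion. For the first, we distinguish three cases.

If $G$ has type $A$ or $C$, then so does every $H_i$. If $G$ is exceptional, its extended diagram has only one branch node or multiple edge, so at most one $H_i$ is not of type $A$.

If $G$ has type $B$ or $D$, then all $d_{H_i}\leq2$, so we may assume $p=2$. Let $N$ be the order of $x$. The numbers $Nh_i$ are integers, and $\sum_ia_iNh_i=N$ is odd. All marks are $1$ or $2$, so some node of mark $1$ lies outside $\Delta$. Deleting this node leaves the finite diagram of $G$, which has only one branch node or multiple edge.
\end{proof}

\begin{proposition}\label{prop:Jx}
For $x$ of order prime to $p$, the group $\cJ_x$ is smooth of dimension $r$, and $\cL$ generates $\pi_0(\cJ_x)$.
\end{proposition}
\begin{proof}
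The neutral component of $\Omega M$ is homotopy equivalent, by a group homomorphism, to $\prod_i\Omega H_{i,c}$. So \eqref{eq:Jx} gives
\[
\cJ_x=D\times\prod_iU_{H_i},\qquad D=\Spec k[\pi_1(M)].
\]
The image of $\cL$ in $D(k)$ is the character $\nu\mapsto x^{\iota\nu}$. By Lemma \ref{lem:roots}(i), the torsion of $\pi_1(M)$ is cyclic of order prime to $p$, and this character generates its dual. So $D$ is smooth and $\cL$ generates $\pi_0(D)$. By Proposition \ref{prop:unipotent}, $\cJ_x$ is smooth of dimension $r$.

By Proposition \ref{prop:unipotent} and Lemma \ref{lem:roots}(ii), at most one $U_{H_i}$ is disconnected. For that factor, the basic form of $G$ restricts to the basic form of $H_i$. Hence $\cL$ restricts to the class \eqref{eq:classes} for $H_i$, and so generates the $p$-group $\pi_0(\prod_iU_{H_i})$. The two component groups have coprime orders, so $\cL$ generates their product.
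\end{proof}

\subsection{Generation without loop rotation}

\begin{lemma}\label{lem:lie}
The primitive classes $b_1,\dots,b_r$ form a basis of the Lie algebra of each $\cJ_x$.
\end{lemma}
\begin{proof}
Let $C_+$ be the augmentation ideal of $C$. Pairing with the $b_j$ gives a map $C_+/C_+^2\to S^r$; let $N$ be its image. The fiber of $C_+/C_+^2$ at $x$ is the cotangent space of $\cJ_x$ at the identity, which has dimension $r$. So it suffices to prove $N=S^r$.

Proposition \ref{prop:Jx} applies at every maximal ideal of $S$. By Nakayama's lemma, the finitely generated module $N$ is locally generated by $r$ elements. Hence the ideal $\mathfrak d\subseteq S$ generated by the determinants of $r$-tuples in $N$ is locally principal.

The functional $f\mapsto f_\nu-f_0$ lies in $C_+$ and maps to $(\partial_\nu e_j)_j$. For $\nu=\alpha^\vee$ it is divisible by $1-t^\alpha$ in $C_+$, by \eqref{eq:gkm}. Every coroot belongs to a basis of $X_\bullet$. By \eqref{eq:jac}, the ideal $\mathfrak d$ therefore contains
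\[
\prod_{\alpha'>0,\ \alpha'\neq\alpha}(1-t^{\alpha'})
\]
for every positive root $\alpha$. These elements have no common prime factor. So $\mathfrak d$ lies in no prime of height one, and being locally principal it equals $S$. Thus $N=S^r$.
\end{proof}

\begin{proposition}\label{prop:q1}
The ring $\cB$ surjects onto $K_T(X)$ for every Schubert union $X\subseteq\Gr$. The ring $\cB_{\Fl}$ surjects onto $K_T(X)$ for every Schubert union $X\subseteq\Fl$.
\end{proposition}
\begin{proof}
For the first claim, by Nakayama's lemma it suffices to show that a function $y\in\cO(\cJ_x)$ which kills all $B_\mu\cL^n$ is zero. Consider the point
\[
\prod_j\lambda_{u_j}(b_j)=\sum_\mu B_\mu\,u_1^{\mu_1}\cdots u_r^{\mu_r}\in\cJ_x\bigl(k[[u_1,\dots,u_r]]\bigr).
\]
By smoothness and Lemma \ref{lem:lie}, it identifies $k[[u_1,\dots,u_r]]$ with the completed local ring at the identity. The numbers $\langle y,B_\mu\cL^n\rangle$ are therefore the Taylor coefficients of $y$ at the point $\cL^n$. By Proposition \ref{prop:Jx}, these points meet every component of the smooth group $\cJ_x$. Hence $y=0$.

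The second claim follows from the first, the decomposition \eqref{eq:compact}, and the K\"unneth formula. Indeed, since $G$ is simply connected, the $S$-algebra $K_T(G_c/T_c)$ is generated by the line bundles $s^\mu$ \cite{McL79,KK90}.
\end{proof}

\section{Equivariant \texorpdfstring{$K$}{K}-theory ring of the affine Grassmannian}\label{sec:main}

\subsection{Fixed points at roots of unity}
Let $\xi=(x,\zeta)\in\tT$ have finite order prime to $p$, and let $\ell$ be the order of $\zeta$. Thus $\xi^\ell=(x^\ell,1)$. Put $M=Z_{G_c}(x^\ell)$. Let $W_\xi\leq\Waff$ be generated by the $\sigma_\beta$ with $e^\beta(\xi)=1$. By \eqref{eq:gkm}, for every $f\in K_{\tT}(\Fl)$ the value of $f_w$ at $\xi$, in $\CC$ or in $k$, depends only on the coset $W_\xi w$.

If $\alpha$ is a root of $M$, then $x^\alpha$ is a power of $\zeta$. So $\sigma_{\alpha+m\hbar}\in W_\xi$ for all $m$ in some residue class modulo $\ell$. Consequently
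\begin{equation}\label{eq:Wxi}
W_\xi\text{ surjects onto }W_M\text{ and contains }\ell Q_M.
\end{equation}

\subsubsection{Separating the components.}

\begin{lemma}\label{lem:separate}
Let $w,w'\in\Waff$. If $f_w$ and $f_{w'}$ have the same image in $k$ for all $f\in\cB_{\Fl}$, then $w'\in W_\xi w$.
\end{lemma}
\begin{proof}
Write the restriction of $f_w$ to $\langle\xi\rangle$ as $\sum_\chi n_\chi\chi$. The image of $\lambda_u(f)_w$ in $k[[u]]$ is $\prod_\chi(1+\chi(\xi)u)^{n_\chi}$, which determines the integers $n_\chi$. As $\cB_{\Fl}$ is a $\lambda$-ring, we conclude that $f_w(\xi)=f_{w'}(\xi)$ in $\CC$ for all $f\in\cB_{\Fl}$.

Write $w=(\nu,v)$ and $w'=(\nu',v')$. The classes $s^\mu$ give $v^{-1}(\zeta^\nu x)=v'^{-1}(\zeta^{\nu'}x)$. Taking $\ell$-th powers shows that $vv'^{-1}\in W_M$. By \eqref{eq:Wxi}, we may change $w'$ within its coset so that $v'=v$. Then $\nu'=\nu+\ell\eta$ for some $\eta\in X_\bullet$.

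The classes $\psi^\ell(b_j)$ now give $(\partial_\eta e_j)(x^\ell)=0$ for all $j$. Every $W_M$-invariant covector at $x^\ell$ is the differential of a $W$-invariant function on $T$. To see this, average a function which has that differential at $x^\ell$ and zero differential at the other points of the orbit. So $\eta$ is killed by all $W_M$-invariant covectors, and its class in $\pi_1(M)$ is torsion.

Finally, since the form is even, the class $\cL$ gives
\[
1=\cL_{\nu'}(\xi)/\cL_\nu(\xi)=x^{\ell\iota\eta}\,\zeta^{\ell(\nu,\eta)+\ell^2(\eta,\eta)/2}=(x^\ell)^{\iota\eta}.
\]
By Lemma \ref{lem:roots}(i) we have $\eta\in Q_M$, and \eqref{eq:Wxi} concludes the proof.
\end{proof}

\subsubsection{A single component.}

\begin{lemma}\label{lem:local}
Let $X\subseteq\Fl$ be a Schubert union and $Y$ a connected component of $X^\xi$. Then the restriction $K(X^{\xi^\ell};k)\to K(Y;k)$ is surjective.
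\end{lemma}
\begin{proof}
By duality, it suffices to show that $K_0(Y;k)\to K_0(\Fl^{\xi^\ell};k)$ is injective. Let $Y_\infty\subseteq Y'_\infty$ be the components of $\Fl^\xi$ and of $\Fl^{\xi^\ell}$ which contain $Y$. The space $Y_\infty$ is obtained from $Y$ by adding even cells, so $K_0(Y;k)$ injects into $K_0(Y_\infty;k)$. It remains to show that $Y_\infty\to Y'_\infty$ is a mod $p$ homology equivalence.

Being a union of cells, $Y$ contains some $w\in\Waff$. A coset $\gamma T_c$ is fixed by $\xi$ exactly when $\gamma^{-1}\xi\gamma\in T_c\times S^1$, the product being taken in $LG_c\rtimes S^1$. This element has the same finite order as $\xi$, so it is a locally constant function on $\Fl^\xi$. Its level set through $w$ is the orbit of the centralizer $Z$ of $\xi$ in $LG_c$. The same holds for $\xi^\ell$, whose centralizer is $LM$. Thus right translation by $w$ identifies $Y_\infty\subseteq Y'_\infty$ with the inclusion of the neutral components of
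\[
Z/T_c\subseteq LM/T_c,\qquad Z=\{\gamma\in LM\mid x\gamma(\zeta z)x^{-1}=\gamma(z)\}.
\]

The image of $x$ in the maximal torus of the adjoint group of $M$ is $\ell$-torsion. So it equals $\omega(\zeta)$ for some cocharacter $\omega$ of that torus. The automorphism $\gamma(z)\mapsto\mathrm{Ad}_{\omega(z)}\gamma(z)$ of $LM$ fixes $T_c$, and it carries $Z$ to the subgroup of loops of the form $\gamma(z^\ell)$. Our inclusion thereby becomes the self-map of $\Omega_0M\times M/T_c$ which substitutes $z^\ell$ for $z$ in the first factor. Here $\Omega_0M$ is the neutral component, which is simply connected. The substitution induces multiplication by $\ell$ on its homotopy groups. Since $p\nmid\ell$, it is a mod $p$ homology equivalence.
\end{proof}

\subsection{The isomorphism}\label{sec:iso}

\begin{theorem}\label{thm:dense}
The ring $\cB_{\Fl}$ is dense in $K_{\tT}(\Fl)$, and $\cB$ is dense in $K_{\tT}(\Gr)$.
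\end{theorem}
\begin{proof}
Let $X\subseteq\Fl$ be a Schubert union. By Nakayama's lemma and Lemma \ref{lem:fiber}, we must show for all $p$ and $\xi$ that the $k$-span $\cB_\xi$ of $\ch_\xi(\cB_{\Fl})$ is all of
\[
K(X^\xi;k)=\prod_YK(Y;k).
\]
Here $Y$ runs over the components of $X^\xi$. Each factor is a local Artin ring, whose residue map is evaluation at any $w\in\Waff$ lying in $Y$.

Fixed points in different components are distinguished in $k$ by some class in $K_{\tT}(\Fl)$, by Lemma \ref{lem:fiber}. So they lie in different cosets of $W_\xi$. By Lemma \ref{lem:separate} they are distinguished by $\cB_\xi$. Hence $\cB_\xi$ contains the idempotent of each factor.

By Proposition \ref{prop:q1}, the classes $\ch_{\xi^\ell}(f)$ with $f\in\cB_{\Fl}$ span $K(X^{\xi^\ell};k)$. By Lemma \ref{lem:local}, their restrictions span $K(Y;k)$. By \eqref{eq:adams} and the bijectivity of $\psi^\ell$, so do the restrictions of the classes $\ch_\xi(\psi^\ell f)\in\cB_\xi$. Thus $\cB_\xi$ surjects onto each factor, which proves the first claim.

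To descend to $\Gr$, consider the operator
\[
\Pi(f)_\nu=\sum_{v\in W}\frac{f_{(\nu,v)}}{\prod_{\alpha>0}(1-s^{-\alpha})_{(\nu,v)}}.
\]
It is linear over $K_{\tT}(\Gr)$. By the Weyl character formula, $\Pi(1)=1$ and each $\Pi(s^\mu)$ is zero or of the form $\pm\chi_V(s)$. So $\Pi(\cB_{\Fl})\subseteq\cB$. Given $f\in K_{\tT}(\Gr)$ and a Schubert union $X\subseteq\Gr$, choose $g\in\cB_{\Fl}$ which agrees with $f$ on the preimage of $X$. Then $\Pi(g)\in\cB$ agrees with $f$ on $X$.
\end{proof}

Restriction to fixed points is injective, so the kernel of $\cA[y^{\pm1}]\to K_{\tT}(X)$ is the intersection of the ideals of the sections $\Upsilon_\nu$ with $\nu\in X$. Theorem \ref{thm:B} follows.

\subsection{The deformation without the line bundle}\label{sec:sharp}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $\cA_X$ denote the image of $\cA$ in $K_{\tT}(X)$.

(i) By Lemma \ref{lem:det} we have $\cL^{d_G}\in\cA_X$. Its inverse also lies in $\cA_X$, because $K_{\tT}(X)$ is finite over $R$. This proves one implication.

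For the other, fix $1\leq i\leq r$. In \S\ref{sec:centralizers}, take for $h$ the vertex of the alcove with $\Delta=\{0,\dots,r\}\setminus\{i\}$. Let $\Gamma\leq\tT$ be the finite cyclic group generated by $(x,1)$. Restriction to the fixed points $0$ and $\alpha_i^\vee$ gives two continuous homomorphisms of $\lambda$-rings
\[
\rho_0,\rho_1\colon K_{\tT}(\Gr)\to R(\Gamma).
\]
The group $W_M$ fixes every power of $x$ and no nonzero covector. So the differentials of the $e_j$ vanish at all powers of $x$, and $\rho_0(b_j)=\rho_1(b_j)=0$. Hence $\rho_0$ and $\rho_1$ agree on $\cA$. After extending scalars to $\mathsf k$, they agree on the closure of the image of $\cA\otimes\mathsf k$.

Now $\rho_0(\cL)=1$. Since $\alpha_i^\vee=-\sum_{j\neq i}(a_j^\vee/a_i^\vee)\alpha_j^\vee$, formula \eqref{eq:c0} shows that $\rho_1(\cL)$ is a character of order $a_i^\vee$. Distinct characters remain distinct in $R(\Gamma)\otimes\mathsf k$. So if $\cL^n$ lies in the closure, then $a_i^\vee\mid n$ for every $i$.

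(ii) This follows from (i) and Theorem \ref{thm:dense}.

(iii) The module $K_{\tT}(X)$ is free, so it suffices to show that it agrees with $\cA_X$ after localizing at any prime element $\pi\in R$. Suppose first that $\pi$ is a cyclotomic polynomial in $q$. The functions $C_\mu$ in the proof of Proposition \ref{prop:basis} separate the points of $X_\bullet$ modulo $\pi$. Hence $(\cA_X)_{(\pi)}$ is all of $\prod_{\nu\in X}R_{(\pi)}$.

Otherwise $q$ is not a root of unity modulo $\pi$. Let $X'\subseteq\Fl$ be the preimage of $X$. Using $\Pi$, it suffices to show that the $s^\mu$ generate $K_{\tT}(X')_{(\pi)}$ over $R_{(\pi)}$. Up to sign, at most one affine root $\beta$ has $\pi\mid1-e^\beta$. By \eqref{eq:gkm}, our ring is a product of local rings. Each factor is either $R_{(\pi)}$, or the ring of pairs congruent modulo $1-e^\beta$ attached to some $\{w,\sigma_\beta w\}$. A factor of the second kind is generated by any $s^\mu$ whose two values have ratio $e^\beta$. Such a $\mu$ exists because coroots are primitive in $X_\bullet$.

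It remains to see that the $s^\mu$ separate the factors modulo $\pi$. Suppose they do not separate $w\neq w'$, and write $w'w^{-1}=(\eta,v)$. Then all the characters $q^{\langle v\mu,\eta\rangle}t^{v\mu-\mu}$ are congruent to $1$ modulo $\pi$. They therefore form a group of rank one which contains no nontrivial power of $q$. This forces $v$ to be a reflection $\sigma_\alpha$ and $\eta$ to lie in $\Z\alpha^\vee$. So $w'=\sigma_\beta w$ with $\pi\mid1-e^\beta$, and $w,w'$ belong to the same factor.
\end{proof}

\subsection{Variants and generalizations}\label{sec:variants}

\subsubsection{Demazure operators.}
Let $\beta_0=\alpha_0+\hbar$ and $\beta_i=\alpha_i$, for $i\geq1$, be the affine simple roots, with reflections $\sigma_i$. The group $\Waff$ acts on $K_{\tT}(\Fl)$ in two commuting ways, by $(\sigma^Lf)_w=\sigma(f_{\sigma^{-1}w})$ and $(\sigma^Rf)_w=f_{w\sigma}$. The corresponding Demazure operators are
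\[
D_i^Lf=\sigma_i^Lf+\frac{f-\sigma_i^Lf}{1-e^{-\beta_i}},\qquad
D_i^Rf=\sigma_i^Rf+\frac{f-\sigma_i^Rf}{1-e^{-\beta_i}(s)}.
\]

\begin{lemma}\label{lem:demazure}
The operators $D_i^L$ and $D_i^R$ preserve $\cB_{\Fl}$.
\end{lemma}
\begin{proof}
Put $\chi=e^{\beta_i}(s)$. The ideal $\mathfrak a=(1-\chi)\cB_{\Fl}$ is a $\lambda$-ideal, since $\lambda_u((1-\chi)f)=\lambda_u(f)/\lambda_{\chi u}(f)$. We claim that $\sigma_i^Rf-f\in\mathfrak a$ for all $f\in\cB_{\Fl}$. As $\sigma_i^R$ is an $R$-linear automorphism of $\lambda$-rings, it suffices to check this on generators.

For $s^\mu$ it follows from $\sigma_i^R(g(s))=(\sigma_ig)(s)$. Next, $\sigma_i^Rb_j-b_j=g(s)$, where $g=(e_j-\sigma_ie_j)/(1-q)$ lies in $(1-e^{\beta_i})R$. Finally, $\sigma_i^R\cL$ equals $\cL$ for $i\neq0$ and $\chi\cL$ for $i=0$. This proves the claim, and hence the lemma for $D_i^R$.

The involution $(\tau f)_w=w(f_{w^{-1}})$ is an automorphism of $\lambda$-rings. It exchanges $g$ with $g(s)$ for $g\in R$, sends $b_j$ to $-b_j$, and sends $\cL$ to $\cL^{-1}$. So it preserves $\cB_{\Fl}$, and we conclude by $D_i^L=\tau D_i^R\tau$.
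\end{proof}

\subsubsection{The general answer.}
Now let $G$ be any connected reductive group with maximal torus $T$. Let $G^{\mathrm{sc}}$ be the simply connected cover of its derived group. The neutral component $\Fl^\circ$ of the affine flag variety is the product of the affine flag varieties of the simple factors of $G^{\mathrm{sc}}$. Let $\cB^{\mathrm{sc}}\subseteq K_{T^{\mathrm{sc}}\times\Grot}(\Fl^\circ)$ be generated by the rings $\cB_{\Fl}$ of these factors.

This ring is graded by the weight lattice modulo the root lattice. The classes $t^\mu$, $s^\mu$ and $B_\mu$ have degree $\mu$, while $q$ and the level one line bundles have degree zero. The degree zero part $\cB^{\mathrm{ad}}$ consists of classes equivariant for $T^{\mathrm{ad}}\times\Grot$. Let $\cB_G\subseteq K_{T\times\Grot}(\Fl^\circ)$ be the $R(T)$-span of their pullbacks along $T\to T^{\mathrm{ad}}$.

\begin{theorem}\label{thm:general}
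Let $\cP_I,\cP_J$ be standard parahoric subgroups with Weyl groups $W_I,W_J$, and let $\Fl^J$ be the partial affine flag variety of $\cP_J$. Then, with integer coefficients,
\[
K_{\cP_I\rtimes\Grot}(\Fl^J)\cong\prod_{c\in\pi_1(G)}\Bigl(\cB_G^{\,W_I\times W_{c(J)}}\Bigr)^{\wedge}.
\]
Here $\pi_1(G)$ acts on the affine simple roots through the length zero elements of the extended affine Weyl group. The invariants are taken for the left and the right action respectively, and $(-)^\wedge$ is the Schubert completion.
\end{theorem}
\begin{proof}
Right translation by a length zero element identifies the component of $\Fl^J$ labeled by $c$ with the neutral component of $\Fl^{c(J)}$, equivariantly. So it suffices to treat neutral components.

By Theorem \ref{thm:dense} and the K\"unneth formula, $\cB^{\mathrm{sc}}$ is dense. By the paving, the $K$-theory of a Schubert union for $T^{\mathrm{sc}}\times\Grot$ or for $T\times\Grot$ is obtained from that for $T^{\mathrm{ad}}\times\Grot$ by extension of scalars. Taking degree zero parts and then extending scalars, we find that $\cB_G$ is dense in $K_{T\times\Grot}(\Fl^\circ)$. It is stable under both families of Demazure operators, by Lemma \ref{lem:demazure} and the twisted Leibniz rule.

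Let $D_I^L$ and $D_J^R$ be the products of Demazure operators along reduced words for the longest elements of $W_I$ and $W_J$. Then $D_I^LD_J^R$ is a continuous projector onto the $W_I\times W_J$-invariants. For a compact connected group acting on a compact space, equivariant $K$-theory embeds into that for a maximal torus, as the image of the Demazure projector \cite{Ati68,HLS10}. Apply this on both sides, to the compact Levi subgroups of $\cP_I\rtimes\Grot$ and $\cP_J\rtimes\Grot$, and pass to the limit over stable Schubert unions. It follows that the image of $D_I^LD_J^R$ is the $\cP_I\rtimes\Grot$-equivariant $K$-theory of the neutral component of $\Fl^J$. The projector maps $\cB_G$ onto $\cB_G^{W_I\times W_J}$, which is therefore dense in that ring.
\end{proof}

\appendix
\section{Algebraic \texorpdfstring{$K$}{K}-theory}\label{app:KH}

\begin{proposition}\label{prop:KH}
For every Schubert union $X$, restriction to fixed points identifies the equivariant homotopy invariant $K$-theory $KH_0^{\tT}(X)$ with $K_{\tT}(X)$.
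\end{proposition}
\begin{proof}
Let $E\subseteq X$ be an open cell and $X'=X\setminus E$. The closure of the diagonal copy of $E$ in $X\times\mathbb P(E\oplus\CC)$ is projective over both factors, and both projections are isomorphisms over $E$. Equivariant $KH$ sends abstract blowup squares to pullback squares \cite{Hoy20}. Hence
\[
KH^{\tT}(X,X')\simeq KH^{\tT}\bigl(\mathbb P(E\oplus\CC),\mathbb P(E)\bigr).
\]
By the projective bundle formula, this is free of rank one over $KH^{\tT}(\mathrm{pt})$. Its generator restricts to the Euler class of $E$ at the origin. Since $KH^{\tT}_{-1}(\mathrm{pt})=0$, we get an exact sequence
\[
R\to KH_0^{\tT}(X)\to KH_0^{\tT}(X')\to0.
\]
By induction, restriction to fixed points is injective, and its image has a triangular basis with the Euler classes of the cells on the diagonal. Restricting to the $\tT$-stable rational curves shows that the image satisfies \eqref{eq:gkm}, so it lies in $K_{\tT}(X)$. The latter has a triangular basis with the same diagonal, so the two rings coincide.
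\end{proof}

\end{document}
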